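\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,float}
\usepackage[margin=1.1in]{geometry}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Sp{{\mathcal S}}
\def\Or{{\mathcal O}}
\def\maq{maximally nonassociative quasigroup}
\def\maqs{maximally nonassociative quasigroups}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Maximal nonassociativity via prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasigroup $Q(*)$ is maximally nonassociative if $(x*y)*z=x*(y*z)$ holds
only when $x=y=z$. Lison\v{e}k, and independently Dr\'apal and Wanless,
constructed such quasigroups for a large set of orders. Infinitely many orders
remained open, among them $2p$ for every prime $p\ge7$. In this paper we prove
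that a maximally nonassociative quasigroup exists for every order $n\ge 67$,
and we reduce the set of undecided orders to eighteen values. Our main tools
are a construction that joins four maximally nonassociative quasigroups into
one, and perfect matchings in bipartite graphs.
\end{abstract}

\section{Maximally nonassociative quasigroups}

A finite set $Q$ with a binary operation $*$ is a {\em quasigroup} if the
table of $*$ is a Latin square. A triple $(x,y,z)\in Q^3$ is {\em associative}
if $(x*y)*z=x*(y*z)$. Kepka \cite{Kep} showed that there are always at least
$|Q|$ associative triples, and that in the case of equality $Q$ is idempotent
and its associative triples are exactly the triples $(x,x,x)$. Such a
quasigroup is called {\em maximally nonassociative.} Let $\Sp$ denote the set
of orders of \maqs.

Gro\v{s}ek and Hor\'ak \cite{GH} conjectured that $\Sp=\{1\}$. Dr\'apal and
Valent found by computer that $9\in\Sp$, while $2,\ldots,8$ and $10$ do not
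belong to $\Sp$ (see \cite{DV1,DV2} and \cite[Section~1]{Lis}). Dr\'apal and
Lison\v{e}k \cite{DL} obtained all odd squares from nearfields. Using finite
fields, Lison\v{e}k \cite[Theorem~4.1]{Lis} proved that $n\in\Sp$ whenever the
$p$-adic valuations of $n$ satisfy $\nu_p(n)\ne1$ for $p=3,5,7,11$ and
$\nu_2(n)\in\{0,6,8,10,\ldots\}$. The strongest earlier result known to us is
due to Dr\'apal and Wanless.

\begin{theorem}\cite[Theorem~1.1]{DW}
\label{thm-DW}
The set $\Sp$ contains every $n\ge9$, except possibly for
$n\in\{11,12,15,40,42,44,56,66,77,88,90,110\}$ and for $n=2p_1$ or
$n=2p_1p_2$, where $p_1,p_2$ are odd primes and $p_1\le p_2<2p_1$.
\end{theorem}

Dr\'apal and Wanless suspected that the orders $2p_1$ and $2p_1p_2$ belong to
$\Sp$ when the primes are large enough. We confirm this with an explicit bound:
$\Sp$ contains every $n\ge67$ (see Theorem~\ref{thm-main} below). We do not
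determine $\Sp$ completely, as eighteen orders between $11$ and $66$ remain
open.

\subsection{Orthomorphisms, products and prolongations}
\label{sec-tools}

Besides Theorem~\ref{thm-DW} we use two kinds of known examples. An
{\em orthomorphism} of an abelian group $G$ is a permutation $\psi$ of $G$ such
that $s\mapsto\psi(s)-s$ is a permutation too. It defines a quasigroup by
$x\circ y=x+\psi(y-x)$. Let $\Or$ be the set of orders of \maqs\ of this form.
When $G=\F_q$, and $\psi(s)=as$ for squares $s$ and $\psi(s)=bs$ for
non-squares $s$, the quasigroup is denoted $L_{a,b}$.

\begin{lemma}
\label{lem-known}
(i) \cite[Lemma~3.3]{Lis} If $q$ is an odd prime power, $9\le q\le343$ and
$q\ne11$, then some $L_{a,b}$ over $\F_q$ is a \maq. Hence $q\in\Or$.\\
(ii) \cite[Section~5]{DW} The orders $20$, $21$ and $35$ belong to $\Or$.\\
(iii) \cite[Theorem~2.3]{DW} If $K$ is a \maq\ and $U$ is an idempotent
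quasigroup with $|U|\le|K|$, then there is a \maq\ on $K\times U$ for which the
projection onto $U$ is a homomorphism.
\end{lemma}

Products cannot give the order $2p$, since no idempotent quasigroup has order
two. We therefore add orders instead of multiplying them. The classical way to
do so is {\em prolongation} (Bruck \cite{Bru}, Belousov; see \cite{DD}): the
entries of a transversal of a Latin square are moved to a new row and a new
column, and a new symbol takes their place. Dr\'apal and Hora \cite{DH} applied
it to \maqs\ to obtain loops with few associative triples.

The difficulty is to keep the new elements out of associative triples. For
instance, if new elements $g,g'$ act on an abelian group by translations, then
every triple $(g,y,g')$ is associative. We avoid this by taking three copies of
the group, which the new elements permute cyclically, and by letting the
translations depend on the copy. All remaining requirements then concern one
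new element at a time, so they can be met by choosing perfect matchings.

\section{Constructions}

Let $(G,+)$ be an abelian group of order $q$ and let $(G,\circ)$ be a \maq\ on
the same set. No relation between $+$ and $\circ$ is assumed. Let $(H,\bullet)$
be a \maq\ of order $h\le q$. Let $J\subseteq G$ have size $j=q-h$, and let
$\theta:J\to G$ be such that both $\theta$ and $\lambda(e)=\theta(e)-e$ are
injective. Finally, take bijections
\begin{equation}
\label{eq-bij}
d:H\to G\setminus J,\qquad \ell:H\to G\setminus\lambda(J),\qquad
r_0,r_1,r_2:H\to G\setminus\theta(J).
\end{equation}

\begin{definition}
\label{def-Q}
Let $Q$ be the disjoint union of $H$ and three copies $G_i=\{x_i:x\in G\}$ of
$G$, where $i\in\Z_3$. For $x,y\in G$ and $g,g'\in H$ put
\begin{align*}
x_i*y_i&=(x\circ y)_i, & g*g'&=g\bullet g',\\
x_i*y_{i-1}&=(-x-y)_{i+1}, & g*y_i&=(y+\ell(g))_{i+1},\\
x_i*y_{i+1}&=\begin{cases}(x+\theta(e))_{i-1}&\mbox{if }y-x=e\in J,\\
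g&\mbox{if }y-x=d(g),\end{cases} & x_i*g&=(x+r_i(g))_{i-1}.
\end{align*}
\end{definition}

Note that $x+\theta(e)=y+\lambda(e)$ when $y-x=e$.

\begin{lemma}
$Q(*)$ is an idempotent quasigroup of order $3q+h$.
\end{lemma}
\begin{proof}
Left multiplication by $x_i$ maps $G_i$ onto $G_i$ and $G_{i-1}$ onto
$G_{i+1}$. It maps $G_{i+1}\cup H$ onto $G_{i-1}\cup H$, because $\theta(J)$
and $r_i(H)$ partition $G$. Right multiplication by $y_i$ maps $G_i$ onto $G_i$
and $G_{i+1}$ onto $G_{i-1}$. It maps $G_{i-1}\cup H$ onto $G_{i+1}\cup H$,
because $\lambda(J)$ and $\ell(H)$ partition $G$. Both multiplications by
$g\in H$ are clearly bijective, and $\circ$ and $\bullet$ are idempotent.
\end{proof}

Let $\Gamma=\{(x\circ y-x,\ x\circ y-y):x,y\in G\}$. We define two sets of
{\em forbidden pairs} in $G^2$:
\begin{align*}
F_L&=\bigcup_{e\in J}\ \bigcup_{(\alpha,\beta)\in\Gamma}
\{(e-\alpha,\ \lambda(e)+\beta),\ \ (\alpha-\beta-\theta(e),\ \lambda(e)+\beta)\},\\
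F_R&=\bigcup_{e\in J}\ \bigcup_{(\alpha,\beta)\in\Gamma}
\{(e+\beta,\ \theta(e)+\alpha),\ \ (\alpha-\beta+\lambda(e),\ \theta(e)+\alpha)\}.
\end{align*}

\begin{theorem}
\label{thm-four}
Suppose that the following hold for all $g\in H$ and $i\in\Z_3$:
\begin{itemize}
\item[\rm(C1)] $\lambda(J)\cap J=\emptyset$ and $\theta(J)\cap(-J)=\emptyset$;
\item[\rm(C2)] $(d(g),\ell(g))\notin F_L$ and $(d(g),r_i(g))\notin F_R$;
\item[\rm(C3)] $\ell(g)\ne d(g)$ and $r_i(g)\notin\{-d(g),\,-\ell(g),\,r_{i+1}(g)\}$.
\end{itemize}
Then $Q(*)$ is a \maq.
\end{theorem}

\begin{proof}
Let $(X,Y,Z)$ be an associative triple, and let $W=(X*Y)*Z=X*(Y*Z)$. If $X,Y,Z$
lie in the same one of the parts $G_0,G_1,G_2,H$, then $X=Y=Z$. We assume that
they do not and derive a contradiction.

The hypotheses are invariant under a cyclic shift of the indices. Hence we may
assume that $Y\in G_0$, or that $Y\in H$ and $X\in G_0$, or that $X,Y\in H$ and
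$Z\in G_0$. In the last case $(X*Y)*Z\in G_1$ and $X*(Y*Z)\in G_2$, which is
impossible. For the other two cases Table~\ref{tab-parts} lists the parts in
which the two products can lie, with $i$ standing for $G_i$.

\begin{table}[H]
\[
\begin{array}{cc|cccc}
\hline
X&Y&\quad Z\in G_0\quad&\quad Z\in G_1\quad&\quad Z\in G_2\quad&\quad Z\in H\quad\\
\hline
0&0&0\mid0&2,H\mid1,2&1\mid2,H&2\mid1\\
1&0&1,H\mid2&0\mid0,H&2\mid1&1\mid0,H\\
2&0&1,2\mid1,H&1,2\mid1,2&0,H\mid0&0,H\mid2\\
H&0&2\mid1&1\mid0,H&0,H\mid2&0\mid0\\
0&H&1,H\mid2,H&0\mid1&2\mid0&1\mid2\\
\hline
\end{array}
\]
\caption{Possible parts of $(X*Y)*Z$ (left of the bar) and of $X*(Y*Z)$ (right).}
\label{tab-parts}
\end{table}

Apart from the top left entry, the two sides share a part in seven entries.

{\em Case $(g,y_0,g')$.} We get $y+\ell(g)+r_1(g')=y+r_0(g')+\ell(g)$, contrary
to (C3).

{\em Case $(x_0,g,z_0)$.} Here $W\in H$, so $z-(x+r_0(g))=d(W)=z+\ell(g)-x$.
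Thus $r_0(g)=-\ell(g)$, contrary to (C3).

{\em Case $(x_2,y_0,z_2)$.} We have $W=X*(Y*Z)=(z+y-x)_0$. If $y-x=e\in J$,
then $(X*Y)*Z=(z+\lambda(e'))_0$ for some $e'\in J$, so $\lambda(e')=e$,
contrary to (C1). If $y-x=d(g)$, then $(X*Y)*Z=(z+\ell(g))_0$, so
$\ell(g)=d(g)$, contrary to (C3).

{\em Case $(x_1,y_0,z_1)$.} We have $W=(X*Y)*Z=(x+y-z)_0$. If $z-y=e\in J$,
then $X*(Y*Z)=(x+\theta(e'))_0$ for some $e'\in J$, so $\theta(e')=-e$,
contrary to (C1). If $z-y=d(g)$, then $X*(Y*Z)=(x+r_1(g))_0$, so
$r_1(g)=-d(g)$, contrary to (C3).

In the last three cases we contradict (C2).

{\em Case $(x_2,y_0,z_0)$.} Here $W\in G_1$, which forces $y-x=d(g)$ for some
$g$, and $y\circ z-x=e\in J$. Write $y\circ z=y+\alpha=z+\beta$, so that
$(\alpha,\beta)\in\Gamma$. Then $d(g)=e-\alpha$, and associativity reads
$z+\ell(g)=z+\beta+\lambda(e)$. Hence $(d(g),\ell(g))\in F_L$.

{\em Case $(x_0,y_0,z_1)$.} Here $W\in G_2$, which forces $z-y=d(g)$ for some
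$g$, and $z-x\circ y=e\in J$. Write $x\circ y=x+\alpha=y+\beta$. Then
$d(g)=e+\beta$, and associativity reads $x+\alpha+\theta(e)=x+r_0(g)$. Hence
$(d(g),r_0(g))\in F_R$.

{\em Case $(x_2,y_0,z_1)$.} First let $W\in G_2$. Then $y-x=d(g)$ and
$z-y=e\in J$, so $Y*Z=t_2$ with $t=y+\theta(e)=z+\lambda(e)$. Write
$x\circ t=x+\alpha=t+\beta$. Then $\alpha-\beta=t-x=d(g)+\theta(e)$, and
associativity reads $z+\ell(g)=z+\lambda(e)+\beta$. Hence
$(d(g),\ell(g))\in F_L$.

Now let $W\in G_1$. Then $y-x=e\in J$ and $z-y=d(g)$, so $X*Y=t_1$ with
$t=x+\theta(e)=y+\lambda(e)$. Write $t\circ z=t+\alpha=z+\beta$. Then
$\alpha-\beta=z-t=d(g)-\lambda(e)$, and associativity reads
$x+\theta(e)+\alpha=x+r_2(g)$. Hence $(d(g),r_2(g))\in F_R$.
\end{proof}

Our second construction adds a single element, and we need it only for the
orders $46$ and $118$. Its first step is a variant of the product construction
in \cite{DW}.

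\begin{theorem}
\label{thm-one}
If $p\equiv5\pmod 8$ is a prime, then $9p+1\in\Sp$.
\end{theorem}

\begin{proof}
Let $(\F_9,\circ)$ be a \maq\ $L_{a,b}$, with orthomorphism $\psi$. We claim
that
\begin{equation}
\label{eq-nine}
x\circ y=-x-y\quad\mbox{implies}\quad x=y.
\end{equation}
Indeed, the equation says that $\psi(s)=-s$ for $s=y-x$. As $-1$ is a square in
$\F_9$, also $\psi(-s)=s$. Then $(0\circ s)\circ0=s=0\circ(s\circ0)$, so $s=0$.

Modulo $p$ the element $-1$ is a square and $2$ is not. Define $c:\Z_p\to\Z_3$
by $c(u)=1$ if $u$ is a square in $\{1,\ldots,(p-1)/2\}$ and $c(u)=0$
otherwise. Then $c(2)=0$, and for $u\ne0$ exactly one of the four values
$c(\pm u)$, $c(\pm u/2)$ is non-zero. Identify $(\F_9,+)$ with $\Z_3^2$. For
$X=(x_1,x_2,u)$ and $Y=(y_1,y_2,v)$ in $P=\Z_3^2\times\Z_p$ put
\[
X\cdot Y=\begin{cases}
((x_1,x_2)\circ(y_1,y_2),\ u)&\mbox{if }u=v,\\
(x_1+y_1+c(v-u),\ -x_2-y_2,\ (u+v)/2)&\mbox{if }u\ne v.
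\end{cases}
\]
This is an idempotent quasigroup. Let $Z=(z_1,z_2,w)$. If $(X,Y,Z)$ is
associative, then the third coordinates give $u=w$. If $s=v-u$ were non-zero,
the first coordinates would give $c(s)+c(-s/2)=c(-s)+c(s/2)$, which is false.
So $u=v=w$, and hence $X=Y=Z$.

We prolong $P$ along the transversal formed by the cells $(X,X+T)$, where
$T=(1,1,2)$. That is, on $P\cup\{\infty\}$ we put
$X*(X+T)=\infty*\infty=\infty$,
\begin{align*}
X*\infty&=X\cdot(X+T)=(2x_1+1,\ x_2-1,\ u+1),\\
\infty*X&=(X-T)\cdot X=(2x_1-1,\ x_2+1,\ u-1),
\end{align*}
and $X*Y=X\cdot Y$ in all other cases. The result is an idempotent quasigroup.

Consider first the triples that contain $\infty$; below $X,Y,Z\in P$. For
$(\infty,\infty,Z)$ and $(X,\infty,\infty)$ the two products differ in the
third coordinate. For $(\infty,Y,\infty)$ their first coordinates are $y_1-1$
and $y_1+1$. For $(\infty,Y,Z)$, $(X,Y,\infty)$ and $(X,\infty,Z)$ the third
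coordinates differ whenever both products lie in $P$. If both products equal
$\infty$, then in the first two cases cancellation gives $\infty*Y=Y$ or
$Y*\infty=Y$, which is false. In the third case $Z=(X*\infty)+T$ and
$\infty*Z=X+T$, so $z_1=2x_1+2$ and $2z_1-1=x_1+1$, which is impossible in
$\Z_3$.

Now let $(X,Y,Z)\in P^3$ be associative under $*$. If none of the four products
involved is $\infty$, then $X=Y=Z$ as shown above. There are four other cases.

If $X*Y=Y*Z=\infty$, then $\infty*Z=X*\infty=\infty*Y$. This contradicts
$Z=Y+T$.

If $X*Y$ and $Y*Z$ lie in $P$, then $Z=X\cdot Y+T$ and $Y\cdot Z=X+T$. The
third coordinates give $v-u=w-v=4/3\ne0$. The second coordinates then show that
$x_2+y_2+z_2$ equals both $1$ and $-1$, a contradiction.

If $X*Y=\infty\ne Y*Z$, then $X=Y-T$ and $\infty*Z=X\cdot(Y\cdot Z)$. The third
coordinates give $w=v$. Put $(t_1,t_2)=(y_1,y_2)\circ(z_1,z_2)$. The other
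coordinates give $2z_1-1=y_1-1+t_1$ and $z_2+1=1-y_2-t_2$, that is,
$t_i=-y_i-z_i$. By (\ref{eq-nine}) we have $Y=Z$. But then
$X*(Y*Z)=\infty\ne\infty*Z$.

If $X*Y\ne\infty=Y*Z$, then $Z=Y+T$ and $(X\cdot Y)\cdot Z=X*\infty$. The third
coordinates give $u=v$. With $(t_1,t_2)=(x_1,x_2)\circ(y_1,y_2)$ we get
$t_1+y_1+1=2x_1+1$ and $-t_2-y_2-1=x_2-1$, that is, $t_i=-x_i-y_i$. Thus $X=Y$,
and $(X*Y)*Z=\infty\ne X*\infty$.
\end{proof}

\section{Applying bipartite matchings}

We now look for bijections (\ref{eq-bij}) that satisfy Theorem~\ref{thm-four}.
The following lemma is a routine consequence of Ore's criterion for factors of
bipartite graphs.

\begin{lemma}
\label{lem-match}
A bipartite graph with $h\ge14$ vertices on each side and minimum degree at
least $h/2$ has three pairwise disjoint perfect matchings.
\end{lemma}
\begin{proof}
By K\"onig's theorem it suffices to find a $3$-regular spanning subgraph. By
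Ore's criterion \cite[Section~2.4]{LP}, one exists if any two vertex sets $A,B$
on opposite sides are joined by at least $3s$ edges, where $s=|A|+|B|-h$. We
may assume that $s>0$ and $|A|\le|B|$. Each vertex of $A$ has at least
$|B|-h/2\ge s/2$ neighbours in $B$, which settles the case $|A|\ge6$. If
$|A|\le5$, then $|B|\ge h-4$. Hence $|B|-h/2\ge3$, and there are at least
$3|A|\ge3s$ edges.
\end{proof}

Call $F\subseteq G^2$ {\em $t$-sparse} if each element of $G$ is the first
coordinate of at most $t$ pairs in $F$ and the second coordinate of at most $t$
pairs in $F$.

\begin{lemma}
\label{lem-sparse}
Suppose that {\rm(C1)} holds, that $F_L$ and $F_R$ are $t$-sparse, and that
$h\ge\max(14,2t+4)$. Then the bijections (\ref{eq-bij}) can be chosen so that
{\rm(C2)} and {\rm(C3)} hold. Consequently $3q+h\in\Sp$.
\end{lemma}
\begin{proof}
Choose $d$ arbitrarily. Join $g\in H$ to $x\in G\setminus\lambda(J)$ when
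$(d(g),x)\notin F_L$ and $x\ne d(g)$. All degrees are at least $h-t-1\ge h/2$,
so Lemma~\ref{lem-match} provides a perfect matching $\ell$. Next join $g\in H$
to $x\in G\setminus\theta(J)$ when $(d(g),x)\notin F_R$ and
$x\notin\{-d(g),-\ell(g)\}$. All degrees are at least $h-t-2\ge h/2$. Let
$r_0,r_1,r_2$ be three disjoint perfect matchings of this graph.
\end{proof}

\begin{theorem}
\label{thm-orth}
Let $q\in\Or$ and $h\in\Sp$, where $h\ge14$ and $\frac45(q+1)\le h\le q$. Then
$3q+h\in\Sp$.
\end{theorem}
\begin{proof}
The assumption says that $h\ge4j+4$, where $j=q-h$. Let $(G,\circ)$ be given by
an orthomorphism $\psi$, and let $J$ be any $j$-subset of $G$. Choose the
values $\theta(e)$ one at a time. Condition (C1) excludes at most $2j$ values,
and the injectivity of $\theta$ and $\lambda$ excludes at most $2(j-1)$ more.
Since $q>4j$, a choice is always available.

We have $\Gamma=\{(\psi(s),\psi(s)-s):s\in G\}$, so each of $\alpha$, $\beta$
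and $\alpha-\beta$ takes every value exactly once on $\Gamma$. Hence $F_L$ and
$F_R$ are each a union of $2j$ graphs of permutations of $G$, and
Lemma~\ref{lem-sparse} applies with $t=2j$.
\end{proof}

\begin{theorem}
\label{thm-quot}
Let $k,h\in\Sp$, where $k\ge9$ is odd.\\
(i) If $2k+4\le h\le3k$, then $9k+h\in\Sp$.\\
(ii) If $4k+4\le h\le5k$, then $15k+h\in\Sp$.
\end{theorem}
\begin{proof}
Let $m=3$ in part (i) and $m=5$ in part (ii). Put $q=mk$, so that
$j=q-h\le k-4$. Apply Lemma~\ref{lem-known}(iii) to $U=\Z_m$ with the operation
$(u,v)\mapsto2v-u$. After relabelling we obtain a \maq\ on $G=\Z_q$ with
$x\circ y\equiv2y-x\pmod m$. Every pair in $\Gamma$ is then congruent modulo
$m$ to $(2s,s)$ for some $s$.

(i) Put $c=\lceil j/3\rceil$, $J=\{1-c,\ldots,j-c\}$ and $\theta(e)=2e+3c$.
Since $q$ is odd, $\theta$ and $\lambda$ are injective. For $e,e'\in J$ we
have, as integers, $1\le\lambda(e)-e'\le2j+1$ and $3\le\theta(e)+e'\le3j$.
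These numbers are non-zero modulo $q$, so (C1) holds. Modulo $3$ all pairs in
$F_L$ have the form $(e+s,e+s)$ and all pairs in $F_R$ have the form
$(e+s,2e+2s)$. Thus each coordinate of a pair determines the other modulo $3$,
and Lemma~\ref{lem-sparse} applies with $t=k$.

(ii) Let $J$ consist of $j$ elements congruent to $1$ modulo $5$, and put
$\theta(e)=2e+1$. Again $\theta$ and $\lambda$ are injective. Modulo $5$ we
have $\theta(e)\equiv3$ and $\lambda(e)\equiv2$, which gives (C1). The pairs in
$F_L$ are congruent to $(1-2s,2+s)$ or $(s-3,2+s)$, and those in $F_R$ to
$(1+s,3+2s)$ or $(s+2,3+2s)$. Thus Lemma~\ref{lem-sparse} applies with $t=2k$.
\end{proof}

For five small orders the degree estimate is too weak, and we give the
matchings explicitly.

\begin{lemma}
\label{lem-small}
The orders $70$, $86$, $88$, $94$ and $110$ belong to $\Sp$.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm-four} with $G=\F_q$, $(G,\circ)=L_{a,b}$ and the
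parameters in Table~\ref{tab-par}. Here $\F_{25}=\F_5(\omega)$ with
$\omega^2=2$. In each case $h\in\Sp$ by Theorem~\ref{thm-DW}, and (C1) is
immediate. The maps $x\mapsto ux+v$ with $u$ a non-zero square are
automorphisms of $L_{a,b}$ \cite[Lemma~2.2]{Lis}. So to see that the quasigroup
$L_{a,b}$ is maximally nonassociative it suffices to evaluate the $2q$ triples
$(0,1,z)$ and $(0,\eta,z)$, where $\eta$ is a fixed non-square. (A triple
$(x,x,z)$ with $x\ne z$ is never associative in an idempotent quasigroup.) For
the listed $a,b$ none of these triples is associative.

\begin{table}[H]
\[
\begin{array}{cccccc}
\hline
n&q&h&(a,b)&J&\theta(e)\\
\hline
70&19&13&(5,6)&\{-2,\ldots,3\}&2e+7\\
86&23&17&(3,9)&\{-2,\ldots,3\}&2e+7\\
88&23&19&(3,9)&\{-2,\ldots,1\}&2e+7\\
94&25&19&(2+\omega,-\omega)&\F_5\cup\{\omega\}&2e+1+2\omega\\
110&29&23&(11,19)&\{-2,\ldots,3\}&2e+7\\
\hline
\end{array}
\]
\caption{Parameters for five orders $n=3q+h$.}
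\label{tab-par}
\end{table}

The bijections are listed in Table~\ref{tab-match}, one column for each element
of $H$. Condition (C3) can be read off the columns. Let $\psi$ be the
orthomorphism of $L_{a,b}$ and let $\varphi(s)=\psi(s)-s$. Condition (C2) says
that every column satisfies
\begin{align*}
\ell-\lambda(e)&\notin\{\varphi(\psi^{-1}(e-d)),\ \varphi(d+\theta(e))\},\\
r_i-\theta(e)&\notin\{\psi(\varphi^{-1}(d-e)),\ \psi(d-\lambda(e))\}
\end{align*}
for all $e\in J$, and this is verified by substitution. For example, when
$n=70$ and $d=4$, the excluded values of $\ell$ are
$0,2,4,5,6,8,10,13,14,15,16,17$, and those of $r_i$ are
$0,1,2,4,5,11,12,14,15,16$. The first column avoids them.
\end{proof}

\begin{table}[H]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lc|*{23}{r}}
\hline
$n=70$&$d$&4&5&6&7&8&9&10&11&12&13&14&15&16\\
&$\ell$&1&0&4&2&13&11&12&3&14&15&18&16&17\\
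&$r_0$&6&1&0&2&4&16&8&10&12&17&18&14&15\\
&$r_1$&8&10&2&4&0&1&12&17&14&16&6&15&18\\
&$r_2$&10&12&17&14&1&6&4&0&15&8&2&18&16\\
\hline
$n=86$&$d$&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\
&$\ell$&0&1&4&2&3&11&12&13&17&15&16&21&14&18&20&22&19\\
&$r_0$&1&0&2&4&6&8&10&14&12&16&15&17&18&19&20&22&21\\
&$r_1$&4&1&8&2&0&6&12&15&10&14&16&18&20&21&22&19&17\\
&$r_2$&6&2&1&10&4&0&8&20&14&12&18&16&17&22&21&15&19\\
\hline
$n=88$&$d$&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\
&$\ell$&9&10&0&1&4&2&3&11&12&13&17&15&16&21&14&18&20&22&19\\
&$r_0$&11&4&1&0&2&13&6&8&10&14&12&16&15&17&18&19&20&22&21\\
&$r_1$&13&2&4&1&8&11&0&6&12&15&10&14&16&18&20&21&22&19&17\\
&$r_2$&2&6&11&13&1&10&4&0&8&20&14&12&18&16&17&22&21&15&19\\
\hline
$n=94$&$d$&11&21&31&41&02&12&22&32&42&03&13&23&33&43&04&14&24&34&44\\
&$\ell$&10&00&20&40&30&01&11&21&31&33&41&03&43&04&24&34&23&44&14\\
&$r_0$&00&20&10&30&01&21&40&11&41&31&03&13&33&23&43&34&04&24&44\\
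&$r_1$&20&30&00&40&10&01&21&41&11&33&31&23&03&24&04&13&44&34&43\\
&$r_2$&30&40&20&11&00&31&01&10&03&21&41&34&43&13&44&23&33&04&24\\
\hline
$n=110$&$d$&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24&25&26\\
&$\ell$&1&0&11&2&4&3&12&13&15&16&17&14&18&19&20&21&22&23&24&27&25&26&28\\
&$r_0$&0&2&1&4&6&8&10&12&15&14&16&18&20&22&17&19&21&23&24&25&26&27&28\\
&$r_1$&1&4&2&0&8&6&12&10&16&17&14&20&18&15&22&24&19&21&25&28&27&26&23\\
&$r_2$&2&6&4&1&12&10&8&0&18&19&20&16&14&24&26&22&15&17&23&21&25&28&27\\
\hline
\end{tabular}
\caption{The bijections for Lemma~\ref{lem-small}. For $n=94$ the entry $xy$
means $x+y\omega$.}
\label{tab-match}
\end{table}

\section{Main Result}

Let
\[
E=\{11,12,14,15,18,22,26,30,34,38,40,42,44,50,56,58,62,66\}.
\]
These are the eighteen orders that we leave undecided.

\begin{theorem}
\label{thm-main}
A \maq\ of order $n$ exists whenever $n\ge9$, $n\ne10$ and $n\notin E$. In
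particular, one exists for every $n\ge67$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm-orth} with $(q,h)=(20,17)$ gives $77\in\Sp$. Together with
Theorem~\ref{thm-DW} this shows that $\Sp$ contains $9$, $13$ and all odd
integers from $17$ on. It remains to treat even $n$.

Let $k\ge9$ be an odd element of $\Sp$, and let $n$ be even with
$11k+4\le n\le12k$. Then $h=n-9k$ is odd and $2k+4\le h\le3k$. Hence $h\in\Sp$,
and $n\in\Sp$ by Theorem~\ref{thm-quot}(i). Since $11(k+2)+4\le12k+1$ for
$k\ge25$, the intervals for $k=25,27,29,\ldots$ contain all even $n\ge279$.

There are $32$ even orders $n\notin E$ with $10<n<279$ that
Theorem~\ref{thm-DW} does not cover. Table~\ref{tab-final} accounts for all of
them. The values of $q$ in it belong to $\Or$ by Lemma~\ref{lem-known}.
\end{proof}

\begin{table}[H]
\centering
\begin{tabular}{ll}
\hline
result&orders $n$\\
\hline
Theorem~\ref{thm-one}&46, 118\\
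Theorem~\ref{thm-orth} ($q$ in brackets)&74 (19), 82 (21), 90 (23), 98 (25), 122 (31),\\
&134 (35), 142 (37), 146 (37), 158 (41),\\
&166 (43), 182 (47), 206 (53), 278 (71)\\
Theorem~\ref{thm-quot}(i) ($k$ in brackets)&106 (9), 154 (13), 194 (17), 202 (17), 214 (19),\\
&218 (19), 226 (19), 242 (21), 262 (23), 274 (23)\\
Theorem~\ref{thm-quot}(ii) ($k$ in brackets)&178 (9), 254 (13)\\
Lemma~\ref{lem-small}&70, 86, 88, 94, 110\\
\hline
\end{tabular}
\caption{The new even orders below $279$.}
\label{tab-final}
\end{table}

\end{document}
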